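\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Non-extendable MMPs in equal and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every DVR of positive residue characteristic $p$, we construct smooth Fano families whose closed fiber has a Mori fiber space structure, a divisorial contraction, or a flip that does not extend. No boundary is used. Over the Witt vectors, $K$-negative contractions with fibers of dimension at most $p$ always extend. For terminal orbifolds we show that this bound is asymptotically sharp, and that it is sharp for $p=2,3$.
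\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a DVR with uniformizer $\varpi$ and residue field $k$ of characteristic $p>0$. We write $S=\Spec R$, with closed point $s$ and generic point $\eta$. A projective contraction $f\colon X\to Y$ of flat $S$-schemes has a Stein factorization over the closed point,
\[
f_s\colon X_s\xrightarrow{\ \bar f_s\ }\bar Y_s\xrightarrow{\ \nu\ }Y_s ,
\]
in which $\nu$ is a finite universal homeomorphism. If $X$ is smooth over $S$ and $-K_X$ is $f$-ample, one expects $\nu$ to be an isomorphism. In residue characteristic zero this would follow from Kawamata--Viehweg vanishing.

Koll\'ar \cite{Kol} showed that the analogous expectation fails for canonical models of threefold pairs in characteristic $p$. Brivio \cite{Bri25} then showed that it fails for the individual steps of the MMP. His examples lie over $k[[\varpi]]$ for an imperfect field $k$ of characteristic $2$. They are a Mori fiber space in relative dimension $3$, and a divisorial contraction and a flip in relative dimension $4$. The last two use a non-zero boundary. Spreading out gives non-projective examples over $\bF_2[[\varpi]]$ of relative dimensions $6$ and $7$. For related non-normality phenomena in characteristic $p$, see \cite{Ber,Pos}.

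We remove the restrictions on the characteristic, the residue field and the boundary simultaneously, and we allow $R$ to have mixed characteristic. Call $f$ \emph{obstructed} if, for some affine open $V\subset Y$, some function on $f^{-1}(V)_s$ does not lift to $f^{-1}(V)\otimes R/\varpi^2$. In that case $\nu$ is not an isomorphism, and $\bar f_s$ extends neither to first order nor after any extension of $R$ (Lemma \ref{l-obstructed}). By a \emph{Fano family} we mean a smooth projective $S$-scheme whose geometric fibers are Fano varieties. Put $q=p$ if $p$ is odd, and $q=4$ if $p=2$.

\begin{theorem}[Non-extendable Mori fiber space]\label{t-mfs}
For every $R$ there are a Fano family $X\to S$, with fibers of Picard number two, and an obstructed Mori fiber space $f\colon X\to Y$ over $S$ such that $\bar f_s$ is a Mori fiber space. If $R$ has characteristic $p$, one can arrange that $\dim X_s=2q$ and that $\nu$ is purely inseparable of degree greater than one.
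\end{theorem}

\begin{theorem}[Non-extendable divisorial contraction]\label{t-div}
For every $R$ there are a Fano family $X\to S$, with fibers of Picard number two, and an obstructed extremal divisorial contraction $f\colon X\to Y$ over $S$ such that $\bar f_s$ is an extremal divisorial contraction. The fiber $Y_s$ is not $S_2$, and $\nu$ is its normalization. If $R$ has characteristic $p$, one can take $\dim X_s=2q+3$.
\end{theorem}

\begin{theorem}[Non-extendable flip]\label{t-flip}
For every $R$ there are a Fano family $X\to S$, with fibers of Picard number two, and an obstructed flipping contraction $f\colon X\to Y$ over $S$ with the following properties. The map $\bar f_s$ is a flipping contraction, and the flips $X^+$ of $f$ and $(X_s)^+$ of $\bar f_s$ both exist. The fiber $(X^+)_s$ is not $S_2$, and its normalization is a small universal homeomorphism
\[
(X_s)^+\longrightarrow (X^+)_s .
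\]
If $R$ has characteristic $p$, one can take $\dim X_s=2q+6$.
\end{theorem}

The dimensions of these examples grow with $p$. Over an unramified base they must, and we can determine how large the contracted fibers have to be. For this it is natural to allow some of the singularities that the MMP creates. An \emph{orbifold family} is a quasi-projective $S$-scheme $X$ which is the coarse space of a smooth separated Deligne--Mumford stack $\cX$ over $S$, such that the stabilizers have order prime to $p$ and $\cX_t\to X_t$ is an isomorphism in codimension one for $t=s,\eta$. Smooth quasi-projective families are orbifold families.

\begin{theorem}[Extension for small fibers]\label{t-ext}
Assume that $k$ is perfect and $\varpi=p$. Let $X\to S$ be an orbifold family. Let $g\colon X_s\to T$ be a projective contraction with fibers of dimension at most $p$, such that $-K_{X_s}$ is $g$-ample. Then $R^ig_*\cO_{X_s}=0$ for $i>0$. Consequently $g$ extends to $X\otimes R/p^n$ for all $n$, and if $g=\bar f_s$ for a contraction $f$ over $S$, then $\nu$ is an isomorphism.
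\end{theorem}

\begin{theorem}[Sharpness]\label{t-sharp}
Assume that $\varpi=p$. Let $\ell$ be the least positive integer with $\ell(\ell+1)\geq 2p-4$. There are an orbifold family $X\to S$ with terminal fibers and an obstructed $K_X$-negative small contraction $f\colon X\to Y$, of relative Picard number one, whose fibers have dimension at most $p+\ell$.
\end{theorem}

Fix a perfect field $k$. Let $\delta(p)$ be the least $d$ such that some terminal orbifold family over $W(k)$ has an obstructed $K$-negative contraction with fibers of dimension at most $d$. The last two theorems give
\[
p+1\leq\delta(p)<p+1+\sqrt{2p},\qquad \delta(2)=3,\qquad \delta(3)=4 .
\]

The new ingredient in Theorems \ref{t-mfs}--\ref{t-flip} is a vector bundle on a Grassmannian, obtained by modifying a symmetric power along its subbundle of $p$-th powers on the closed fiber. It exists over any $R$, and its cohomology has $\varpi$-torsion. The smaller examples in characteristic $p$ combine the Frobenius-twisted bundles of Haboush--Lauritzen and Totaro \cite{HL,Tot} with the degeneration of a non-split extension used in \cite{Kol}. We pass from fibrations to birational maps by a variant of M\textsuperscript{c}Kernan's cone trick, as in \cite{Kol,Bri25}. Theorem \ref{t-ext} is Raynaud's argument from \cite{DI}, applied to Drinfeld's refinement of the Deligne--Illusie decomposition; compare \cite[Appendix A]{AS}. The example in Theorem \ref{t-sharp} comes from the observation that the sum of the roots of a polynomial of degree $p$ is translation invariant modulo $p$.

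\begin{remark}
If $R$ has mixed characteristic and $k$ is infinite, our proofs of Theorems \ref{t-mfs}, \ref{t-div} and \ref{t-flip} give fibers of dimension $4p(p+1)(2p+1)+3$, $8p^2+4p+1$ and $8p^2+4p+6$, respectively. We do not claim that any of the dimensions in these theorems is minimal. For $p=2$ they exceed those of \cite{Bri25}, but see Remark \ref{r-WW}.

We have not determined $\delta(p)$ exactly for $p\geq5$, nor its analogue for smooth families. We also do not know whether $\nu$ can have degree greater than one for a Mori fiber space in mixed characteristic.
\end{remark}

\section{Preliminaries}

\subsection{Conventions and notation}
A \emph{contraction} is a projective morphism $f$ with $f_*\cO=\cO$. A universal homeomorphism is \emph{small} if it is an isomorphism in codimension one. We put $\bP(E)=\Proj\Sym E$ and denote its tautological line bundle by $\xi$. Pullbacks of bundles are often left implicit. If $\sigma$ is a section of a line bundle on $X$, then $X^\sigma$ is the locus where it does not vanish.

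Given $N$, let $G_r$ be the Grassmannian over $S$ of rank $r$ subbundles $U\subset\cO^{N}$. Put $Q=U^\vee$ and $H=\det Q$. Recall that $\omega_{G_r}=H^{-N}$, and that $H^m$ has no higher cohomology for $m\geq0$.

\begin{lemma}\label{l-fano}
Let $E$ be a vector bundle of rank $e\geq2$ on $G_r$ with $\det E\cong H^{N-1}$, and let $X=\bP(E)$. Suppose that $\xi$ is semiample, but is not ample on either fiber of $X\to S$. Then $X$ is a Fano family with fibers of Picard number two, and $\omega_X^{-1}\cong\xi^e\otimes H$. The contraction $f$ defined by $\xi$ and the map $\bar f_s$ are both contractions of $K$-negative extremal rays.
\end{lemma}

\begin{proof}
The formula for $\omega_X$ is standard. The bundle $\xi$ is nef and $\xi\otimes H^m$ is ample for $m\gg0$, so $\xi^e\otimes H$ is ample. The Picard number is two and $\xi$ is neither ample nor numerically trivial. Hence it vanishes on exactly one extremal ray.
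\end{proof}

\subsection{Obstructed contractions}

\begin{lemma}\label{l-obstructed}
Let $f\colon X\to Y$ be a contraction of flat $S$-schemes, with $X_s$ normal and integral.
\begin{enumerate}
\item The map $\cO_{Y_s}\to\nu_*\cO_{\bar Y_s}$ is injective, and $\nu$ is a finite universal homeomorphism. If $f$ is an isomorphism away from a subset of $Y$ meeting $Y_s$ in codimension at least two, then $\nu$ is small and is the normalization. In that case $Y_s$ is $S_2$ only if $\nu$ is an isomorphism.
\item Suppose that $f$ is obstructed. Then $\nu$ is not an isomorphism. Moreover, for no extension of DVRs $R\subset R'$, with residue field $k'$, does $\bar f_s\otimes k'$ extend to a morphism from $X\otimes R'/\varpi^2R'$ to a scheme with closed fiber $\bar Y_s\otimes k'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Injectivity follows by pushing forward $0\to\cO_X\xrightarrow{\varpi}\cO_X\to\cO_{X_s}\to0$. The fibers of $f$ are geometrically connected, so the finite surjection $\nu$ is radicial. The rest of (1) follows from the normality of $\bar Y_s$ and Serre's criterion.

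For (2), take an affine open $V$ as in the definition. Let $C\neq0$ be the cokernel of the reduction map from functions on $f^{-1}(V)\otimes R/\varpi^2$ to functions on $f^{-1}(V)_s$. Suppose that an extension exists. The open subset of its target corresponding to $V$ is a nilpotent thickening of an affine scheme, hence is affine. So every function on $f^{-1}(V)_s\otimes k'$ lifts. By flat base change $C\otimes_kk'=0$, a contradiction. If $\nu$ were an isomorphism, then $f$ itself would provide an extension.
\end{proof}

\begin{lemma}\label{l-bockstein}
Let $M$ be a vector bundle on a flat $S$-scheme. If $H^1(M)\cong k$, then some global section of $M_s$ does not lift to $M/\varpi^2M$.
\end{lemma}

\begin{proof}
The obstruction to lifting is the composite $H^0(M_s)\to H^1(M)\to H^1(M_s)$. Since $\varpi$ kills $H^1(M)$, the first map is surjective and the second is injective.
\end{proof}

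\subsection{Drinfeld's decomposition}
We will use the following result; see \cite[Remark 4.7.18]{BL1}, \cite[Remark 5.16]{BL2}, and \cite[Theorem 1.1 and \S5]{LM}.

\begin{theorem}[Drinfeld, Bhatt--Lurie, Li--Mondal]\label{t-drinfeld}
Let $k$ be perfect. The group scheme $\mu_p$ acts on the functor which sends a smooth $W_2(k)$-algebra to the de Rham complex of its reduction, viewed as a commutative algebra in the derived $\infty$-category of $k$. It acts on the $a$-th cohomology with weight $a \bmod p$.
\end{theorem}

Let $\cX$ be a smooth Deligne--Mumford stack over $W_2(k)$, and let $F$ be the absolute Frobenius of $\cX_s$. Schemes \'etale over $\cX_s$ lift uniquely to $\cX$. By functoriality we get a decomposition on the \'etale site,
\begin{equation}\label{e-drinfeld}
F_*\Omega^\bullet_{\cX_s}\simeq\bigoplus_{i\in\bZ/p}\mathcal K_i,\qquad \mathcal H^a(\mathcal K_i)=0\ \text{ unless } a\equiv i \pmod p .
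\end{equation}
It is $\cO_{\cX_s}$-linear, because the action is multiplicative and $\mathcal H^0=\cO_{\cX_s}$ has weight zero.

\section{Construction}

\subsection{A bundle with torsion in its cohomology}\label{ss-torsion}
Let $E$ be a vector bundle on a smooth $S$-scheme. Raising to the $p$-th power embeds $F^*\Sym^2E_s$ as a subbundle of $\Sym^{2p}E_s$. Define
\[
C(E)=\Sym^{2p}E_s/F^*\Sym^2E_s,\qquad K(E)=\ker\bigl(\Sym^{2p}E\to C(E)\bigr).
\]
If $e_1,\dots,e_n$ is a local basis of $E$, then $K(E)$ has a basis consisting of the monomials $(e_ie_j)^p$ and of $\varpi$ times each other monomial of degree $2p$. Thus $K(E)$ is a vector bundle, and $K$ takes subbundles to subbundles and trivial bundles to trivial bundles. Since the closed fiber is a principal divisor, $\det K(E)\cong\det\Sym^{2p}E$.

\begin{proposition}\label{p-torsion}
Let $r\in\{2,3\}$ and $N\geq2p+3$, and put $M=\Sym^p(\Lambda^2Q)$ on $G_r$. Then $M$ has no higher cohomology, and $H^2(G_r,K(U)\otimes M)\cong k$.
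\end{proposition}

\begin{proof}
Suppose first that $r=2$, so that $M=H^p$. We claim that, over $R$ as well as over $k$,
\begin{equation}\label{e-acyclic}
H^*(G_2,\Sym^{2a}U\otimes H^a)=0\qquad\text{for }1\leq a\leq N-2 .
\end{equation}
This bundle is isomorphic to $\Sym^{2a}Q\otimes H^{-a}$. So it is the derived direct image of $L^{-a}\otimes(U/L)^a$ from the variety of flags $L\subset U$ with $L$ of rank one. That variety is a $\bP^{N-2}$-bundle over the space of lines $L$, and our line bundle has degree $-a$ on the fibers. This proves \eqref{e-acyclic}.

By Euler's formula, the differential $\Sym^{2p}U_s\to\Sym^{2p-1}U_s\otimes U_s$ lands in the kernel of multiplication, which is $\Sym^{2p-2}U_s\otimes\det U_s$. In a local basis $u,v$, the resulting map is, up to a common sign,
\[
u^iv^{2p-i}\longmapsto i\,u^{i-1}v^{2p-1-i}\otimes(u\wedge v).
\]
Its kernel is $F^*\Sym^2U_s$. Its cokernel is spanned by $u^{p-1}v^{p-1}\otimes(u\wedge v)$. The construction is $GL_2$-equivariant and this vector has weight $(p,p)$, so the cokernel is $(\det U_s)^p$. We obtain an exact sequence on $G_{2,s}$:
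\[
0\to C(U)\otimes H^p\to\Sym^{2p-2}U_s\otimes H^{p-1}\to\cO\to0 .
\]
By \eqref{e-acyclic} with $a=p-1$, we have $H^1(C(U)\otimes H^p)\cong k$. By \eqref{e-acyclic} with $a=p$ and the definition of $K$, this group is isomorphic to $H^2(K(U)\otimes H^p)$.

Now let $r=3$, and let $\mathrm{Fl}$ be the variety of flags $U_2\subset U_3$. Over $G_3$ it is $\bP(\Lambda^2Q)$, with tautological bundle $H_2=\det U_2^\vee$. Therefore
\[
H^*(G_3,M)=H^*(\mathrm{Fl},H_2^p),\qquad H^*(G_3,K(U)\otimes M)=H^*(\mathrm{Fl},K(U_3)\otimes H_2^p).
\]
The projection $\rho\colon\mathrm{Fl}\to G_2$ is a $\bP^{N-3}$-bundle with $U_3/U_2=\cO(-1)$. Consider the inclusions
\[
\Sym^{2p}U_2\subset\Sym^{2p}U_3,\qquad F^*\Sym^2U_{2,s}\subset F^*\Sym^2U_{3,s}.
\]
Their cokernels are filtered by pullbacks from $G_2$ twisted by $\cO(-j)$, with $1\leq j\leq2p\leq N-3$. So $R\rho_*$ turns both inclusions into isomorphisms. It then does the same to $C(U_2)\to C(U_3)$ and to $K(U_2)\to K(U_3)$. Both assertions now follow from the case $r=2$.
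\end{proof}

Put $\kappa=\operatorname{rk}K(U)=\binom{2p+r-1}{r-1}$. Choose an embedding of $K(U)$ as a subbundle of some $\cO^b$; for instance, use $K(U)\subset K(\cO^N)$. If $k$ is infinite we may take $b=\kappa+\dim G_{r,s}$. Indeed, that many general sections generate the globally generated bundle $K(U)^\vee$ on the closed fiber, hence everywhere. Set
\[
A_r=\cO^b/K(U).
\]
This bundle is generated by $b$ sections. By Proposition \ref{p-torsion},
\begin{equation}\label{e-A}
\operatorname{rk}A_r=b-\kappa,\qquad\det A_r\cong H^{2p\kappa/r},\qquad H^1\bigl(G_r,A_r\otimes\Sym^p(\Lambda^2Q)\bigr)\cong k .
\end{equation}

\subsection{A smaller bundle in equal characteristic}\label{ss-equal}
In this subsection $R$ has characteristic $p$ and $N\geq3$. Let $G$ be the model of $G_2$ over $\bF_p$. Denote pullback by the $q$-th power Frobenius of $G$ by $(\,\cdot\,)^{[q]}$, so that $Q^{[q]}\subset\Sym^qQ$. Let $x_1,\dots,x_N$ be the standard sections of $Q$, and put $y_i=x_i^{[q]}$. For odd $p$ and $N=p+1$, the non-vanishing in the next lemma appears in the proof of \cite[Theorem 3.1]{Tot}.

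\begin{lemma}\label{l-frob}
\begin{enumerate}
\item There is a non-zero class $e\in H^1(G,Q^{[q]})$ which dies in $H^1(G,\Sym^qQ)$.
\item We have $\bigoplus_mH^0(G,\Sym^m(Q^{[q]}))=\bF_p[y_1,\dots,y_N]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $H^0(G,\Sym^nQ)$ is the space of forms of degree $n$ in the $x_i$.

(1) Write $[ij]=x_i\wedge x_j$. The expressions
\[
\frac{[32]}{[12]}\,x_1^{q-1}x_2\qquad\text{and}\qquad\frac{[32]}{[13]}\,x_1^{q-1}x_3
\]
agree modulo $Q^{[q]}$. They define a section $\theta$ of $\Sym^qQ/Q^{[q]}$ outside a set of codimension two, hence everywhere. Under the diagonal torus, the only forms with the same weight as $\theta$ are the multiples of $x_1^{q-2}x_2x_3$. Where $[12]\neq0$, write $x_3=\alpha x_1+\beta x_2$. Then $\theta=\alpha x_1^{q-1}x_2$, while
\[
x_1^{q-2}x_2x_3=\alpha x_1^{q-1}x_2+\beta x_1^{q-2}x_2^2 .
\]
As $q\geq3$, the two monomials on the right are independent modulo $Q^{[q]}$. So $\theta$ is not the image of a form, and we let $e$ be its coboundary.

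(2) A section of $\Sym^m(Q^{[q]})\subset\Sym^{mq}Q$ is a form whose restriction to every plane involves only $q$-th powers of the coordinates on that plane. Restrict it to the planes containing a coordinate axis. We find that each $x_i$ occurs only with exponents divisible by $q$.
\end{proof}

On $G_2=G\otimes R$, let
\[
0\to Q^{[q]}\to A'\to\cO\to0
\]
be the extension with class $\varpi e$, and put $Z=\bP(A')$. Then $\det A'\cong H^q$ and $A'_s=Q^{[q]}\oplus\cO\cdot u$. By Lemma \ref{l-frob}(2), the section ring of $\xi$ on $Z_s$ is $k[y_1,\dots,y_N,u]$. It defines a contraction $Z_s\to\bP^N_k$.

\begin{proposition}\label{p-equal}
The bundle $\xi^q$ on $Z$ is generated by $N+1$ sections. In particular $\xi$ is semiample, and is not big on either fiber. The function $u/y_1$ does not lift modulo $\varpi^2$ on the preimage of any non-empty open subset of $\{y_1\neq0\}\subset\bP^N_k$.
\end{proposition}

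\begin{proof}
Choose local lifts $u_\alpha\in A'$ of $1$ with $u_\alpha-u_\beta=\varpi e_{\alpha\beta}$, where the cocycle $e_{\alpha\beta}$ represents $e$. In $\Sym^qQ$ we can write $e_{\alpha\beta}=c_\alpha-c_\beta$. In $\Sym^q(Q^{[q]})=(\Sym^qQ)^{[q]}$ this gives $e_{\alpha\beta}^q=c_\alpha^{[q]}-c_\beta^{[q]}$. Hence the sections $u_\alpha^q-\varpi^qc_\alpha^{[q]}$ glue to a section of $\xi^q$. It has no common zero with the $y_i^q$. The fibers of $Z\to S$ have dimension $2N-2>N$, so $\xi$ is not big on them.

By Lemma \ref{l-frob}(2), the $y_i$ define a contraction $h\colon\bP(Q^{[q]})\to\bP^{N-1}$, which we consider over $k$. It is equivariant for $GL_N$, which acts transitively on the geometric points of the target. So $R^1h_*\cO$ is locally free. Since $H^1(\bP^{N-1},\cO(1))=0$, the Leray spectral sequence shows that $e$ gives a non-zero section of $R^1h_*\cO\otimes\cO(1)$. This section is non-zero on every non-empty open set.

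Over $\{y_1\neq0\}$, the map $Z_s\to\bP^N_k$ is $h\times\mathrm{id}_{\bA^1}$. The local lifts $u_\alpha/y_1$ show that the obstruction to lifting $u/y_1$ is the pullback of $e/y_1$. By flat base change, it is non-zero over every non-empty open set.
\end{proof}

\subsection{M\texorpdfstring{\textsuperscript{c}}{c}Kernan's trick}
Let $R$ be arbitrary again. Let $E_0$ be a vector bundle on $G_2$, and put $Z=\bP(E_0)$ and $L=H\otimes\xi^{-1}$. We make two assumptions.
\begin{enumerate}
\item[(a)] The bundle $\xi$ is semiample on $Z$, and is not big on $Z_s$ or $Z_\eta$.
\item[(b)] For some section $\sigma$ of a positive power of $\xi$ and some $m\geq0$, there is a section of $L^m$ on $(Z^\sigma)_s$ that does not lift to $Z^\sigma\otimes R/\varpi^2$.
\end{enumerate}

\begin{proposition}\label{p-cone}
Let $j\in\{1,2\}$ and $X=\bP(E_0\oplus H^{\oplus j})$.
\begin{enumerate}
\item The bundle $\xi$ is semiample on $X$, and its contraction $f\colon X\to Y$ is birational and obstructed. The exceptional loci of $f$ and $\bar f_s$ are $Z$ and $Z_s$, of codimension $j$. The map $\nu$ is small and is the normalization, and $Y_s$ is not $S_2$.
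\item Suppose that $j=2$ and $\det E_0\cong H^{N-3}$. Then $f$ satisfies the conclusions of Theorem \ref{t-flip} concerning $X^+$ and $(X_s)^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For divisible $a$, the sections of $\Sym^aE_0$ generate $\xi^a$ outside $\bP(H^{\oplus j})$. The sections of $H^{\oplus j}$ generate $\xi$ outside $Z$. These two loci are disjoint, so $\xi$ is semiample. For any section $\tau$ of a positive power of $\xi$, we have $X^\tau=f^{-1}(Y^\tau)$, where $Y^\tau=\Spec H^0(X^\tau,\cO)$.

If $\tau$ is a Pl\"ucker coordinate in one of the copies of $H$, then $X^\tau$ is an affine space bundle over an affine chart of $G_2$. So it is affine, and $X^\tau\cong Y^\tau$. These open sets cover $X\setminus Z$, so $f$ is an isomorphism away from $f(Z)$. By (a), every point of $Z_s$ or $Z_\eta$ lies on a contracted curve. This identifies the exceptional loci, and shows that $f(Z_s)$ has codimension at least two in $Y_s$.

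If instead $\sigma$ is a section of $\Sym^aE_0$, then $X^\sigma=\Spec_{Z^\sigma}\Sym(L^{\oplus j})$. Put
\[
B=\bigoplus_{m\geq0}B_m,\qquad B_m=H^0(Z^\sigma,L^m).
\]
Then $H^0(X^\sigma,\cO)=\bigoplus_mB_m\otimes R[z_1,\dots,z_j]_m$, and the same description holds modulo $\varpi$ and modulo $\varpi^2$. So (b) shows that $f$ is obstructed. The remaining assertions follow from Lemma \ref{l-obstructed}.

(2) Define $B'$ in the same way as $B$, using $(Z^\sigma)_s$. Apply (1) with $j=1$, where $Y^\sigma=\Spec B$. We find that $B$ is a finitely generated normal ring, and that
\begin{equation}\label{e-B}
\Spec B'\to\Spec B/\varpi B
\end{equation}
is the normalization and is a small universal homeomorphism. It is not an isomorphism if $\sigma$ is as in (b).

Now take $j=2$. By Lemma \ref{l-fano}, $\omega_X$ differs from $L^{-1}$ by a power of $\xi$, which is torsion on $X^\sigma$. So over $Y^\sigma$ the algebra $\bigoplus_{n\geq0}f_*\omega_X^n$ has a Veronese subalgebra in common with
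\[
\bigoplus_{n\geq0}H^0(X^\sigma,L^{-n})=\bigoplus_{n\geq0}\bigoplus_{m\geq0}B_m\otimes R[z_1,z_2]_{m+n}.
\]
No terms with $m<0$ occur, because $L$ has positive degree on the contracted curves, which cover $Z^\sigma$. The right-hand side is generated over its degree zero part by $z_1$ and $z_2$. Its $\Proj$ is covered by two charts, isomorphic to $\Spec B[z_2/z_1]$ and $\Spec B[z_1/z_2]$.

The open sets $Y^\sigma$ cover $f(Z)$. Hence $X^+=\Proj_Y\bigoplus_nf_*\omega_X^n$ is normal and projective over $Y$. Over $Y^\sigma$, the preimage of $f(Z)$ in $X^+$ is $\Spec B_0\times\bP^1$. By (a), its fiber over $t\in S$ has dimension at most $\dim Z_t=\dim X_t-2$. So $X^+\to Y$ is small, and it is the flip of $f$.

The same calculation with $B'$ constructs the flip $(X_s)^+$ of $\bar f_s$. Restricting pluricanonical sections to $X_s$ gives a morphism $(X_s)^+\to(X^+)_s$. On the charts above it is the product of \eqref{e-B} with $\bA^1$, and elsewhere it is an isomorphism. It is therefore the normalization, it is a small universal homeomorphism, and it is not an isomorphism. By Serre's criterion, $(X^+)_s$ is not $S_2$.
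\end{proof}

\subsection{Polynomials up to affine substitution}\label{ss-orbifold}
In this subsection $\varpi=p$, and $\ell$ is as in Theorem \ref{t-sharp}; note that $\ell\leq p-1$. Put $c=1$ if $p$ is odd, and $c=3$ if $p=2$. The group $\Gamma=\bG_a\rtimes\bG_m$ acts on the $t$-line by $t\mapsto\lambda^ct+\tau$. We define an affine space $V$ over $S$ with an action of $\Gamma$. It parametrizes a monic polynomial
\[
P=t^p+a_1t^{p-1}+\dots+a_p
\]
together with the following data.
\begin{itemize}
\item For odd $p$: four polynomials $g_i=\sum_{n=0}^{d_i}y_{in}t^n$, where $(d_1,d_2,d_3,d_4)=(1,1,\ell,p-1)$.
\item For $p=2$: coordinates $x_i,y_i$ for $1\leq i\leq4$, and a coordinate $z$. We put $g_i=x_i+y_i^3t$ for $i=1,2$, and $g_i=x_i+y_it$ for $i=3,4$.
\end{itemize}
The action is $P\mapsto\lambda^{-cp}P(\lambda^ct+\tau)$ and $g_i\mapsto g_i(\lambda^ct+\tau)$. For $p=2$, the coordinates $y_1,y_2,y_3,y_4,z$ are fixed by $\bG_a$ and have $\bG_m$-weights $1,1,3,3,-1$. For odd $p$, the coordinate $y_{in}$ has weight $n$. In both cases $a_n$ has weight $-cn$, and translation by $\tau$ sends $a_1$ to $a_1+p\tau$.

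There are $p+\ell+1$ coordinates of positive weight. Let $V^\circ$ be the locus where they do not all vanish, that is, where some $g_i$ is non-constant. Define
\[
\cX=[V^\circ/\Gamma],\qquad D=H^0(V,\cO)^{\bG_a},\qquad X=\Proj\bigoplus_{m\geq0}D_m,\qquad Y=\Spec D_0,
\]
where $D$ is graded by weight.

\begin{proposition}\label{p-orbifold}
The scheme $X$ is an orbifold family with stack $\cX$, and its fibers are terminal. The map $f\colon X\to Y$ is a small contraction of relative Picard number one, with fibers of dimension at most $p+\ell$, and $-K_X$ is $f$-ample.
\end{proposition}

\begin{proof}
\emph{Stabilizers.} Let $p$ be odd, and take a geometric point at which some $g_i$ has degree $n$, with $1\leq n<p$. After a translation, the coefficient of $t^{n-1}$ in $g_i$ vanishes. The stabilizer scheme then satisfies $\lambda^n=1$ and $n\tau=0$, so it lies in $\mu_n\subset\bG_m$. For $p=2$ one finds in the same way that all stabilizers lie in $\mu_3$. So $\cX$ is a smooth Deligne--Mumford stack whose stabilizers have order prime to $p$.

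\emph{The coarse space.} Let $\widetilde V\to V$ be the finite flat cover obtained by ordering the roots $r_1,\dots,r_p$ of $P$. These have weight $-c$. The group $\bG_a$ acts freely on $\widetilde V$, with slice $\{r_1=0\}$. So $\widetilde D=H^0(\widetilde V,\cO)^{\bG_a}$ is a graded polynomial ring, and $D=\widetilde D^{\mathfrak S_p}$. The stack $\widetilde\cX=[\widetilde V^\circ/\Gamma]$ is a vector bundle over a weighted projective stack of relative dimension $p+\ell$. Its coarse space is $\widetilde X=\Proj\bigoplus_{m\geq0}\widetilde D_m$, which is projective over $\widetilde Y=\Spec\widetilde D_0$. We have $X=\widetilde X/\mathfrak S_p$ and $Y=\widetilde Y/\mathfrak S_p$, so $f$ is projective.

Taking norms shows that the elements of $D$ of positive weight cut out $V\setminus V^\circ$. This gives a morphism $\cX\to X$, which pushes $\cO_\cX$ forward to $\cO_X$. The map $\widetilde\cX\to\cX$ is finite and surjective. The diagonal of $\cX$ is affine, and it is universally closed because $\widetilde\cX\to\cX\times\cX$ is proper. Thus $\cX$ is separated. The map $\cX\to X$ is proper and quasi-finite because $\widetilde\cX\to X$ is. Hence $X$ is the coarse space of $\cX$. As $V\setminus V^\circ$ has codimension at least two, $H^0(X,\cO)=D_0$, and $f$ is a contraction.

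\emph{The exceptional locus.} The exceptional locus of $\widetilde X\to\widetilde Y$ is where all variables of $\widetilde D$ of negative weight vanish. There are $p-1\geq2$ such variables if $p$ is odd, and two if $p=2$. This locus is the product of $\bA^4_S$ with a weighted projective space of dimension $p+\ell$, and it is contracted onto $\bA^4_S$. Passing to the finite quotient, we see that $f$ is small, that its fibers have dimension at most $p+\ell$, and that all contracted curves are numerically proportional.

\emph{Singularities.} Let $\mu_n$ be a non-trivial stabilizer. Its weights on the tangent space of $\cX_t$ are those of the coordinates of $V$, with the weights $0$ and $-c$ of $\operatorname{Lie}\Gamma$ deleted. For odd $p$, the remaining list contains $1,1,1,1,2,-2$. An element of order two therefore has age at least $2$. For an element of larger order, the pair $2,-2$ contributes $1$ to the age, and the weights $1$ contribute a positive amount. For $p=2$, the non-zero weights modulo $3$ are $1,1,2$, so the ages are $4/3$ and $5/3$.

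In all cases there are no pseudo-reflections, so $X$ is an orbifold family. Its geometric fibers are \'etale locally toric, and they are terminal by the Reid--Tai criterion \cite[(4.11)]{Rei}.

\emph{The canonical class.} The line bundle $\omega_\cX^{-1}$ corresponds to the character whose weight is the sum of the weights of the coordinates, minus the weight $-c$ of $\operatorname{Lie}\bG_a$. For odd $p$ this weight is
\[
2+\frac{\ell(\ell+1)}2+\frac{p(p-1)}2-\frac{p(p+1)}2+1=\frac{\ell(\ell+1)}2-p+3>0 .
\]
For $p=2$ it is $8-1-9+3=1$. Hence $-K_X$ is $f$-ample.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{t-mfs}]
Take $r=3$, so that $\kappa=(p+1)(2p+1)$, and take $N=2p\kappa/3+3$. On $G_3$, put
\[
E=\cO\oplus A_3\oplus\Lambda^2Q,\qquad X=\bP(E).
\]
The bundle $E$ is globally generated, and $\det E\cong H^{N-1}$ by \eqref{e-A}. Let $f$ be the contraction defined by $\xi$, and let $\sigma$ be the unit section of the summand $\cO$. Then $X^\sigma=f^{-1}(Y^\sigma)$ is the spectrum of $\Sym(A_3\oplus\Lambda^2Q)$. This algebra contains $A_3\otimes\Sym^p(\Lambda^2Q)$ as a direct summand. By \eqref{e-A} and Lemma \ref{l-bockstein}, $f$ is obstructed.

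A point of $X^\sigma$ is a triple $(U,\phi,\omega)$, where $\phi$ is a linear form on $\cO^b$ that kills $K(U)$, and $\omega\in\Lambda^2U$. The generating sections of $\xi$ send it to $(\phi,\omega)$. Since $U$ has rank three, $\omega$ lies in the affine cone over $G_2$. So on either fiber the image has dimension at most $b+2N-3$. On the other hand,
\[
\dim X_t-(b+2N-3)=3(N-3)+(b-\kappa)+3-(b+2N-3)=N-\kappa-3>0 .
\]
Thus $f$ and $\bar f_s$ are of fiber type, and Lemma \ref{l-fano} gives the first assertion.

If $R$ has characteristic $p$, take instead $N=q+1$ and $X=\bP(A')$, whose fibers have dimension $2q$. By Proposition \ref{p-equal} and Lemma \ref{l-fano}, $X$ is a Fano family and $\xi$ defines an obstructed Mori fiber space $f$, with $\bar Y_s=\bP^N_k$. A rational function on $Y_s$ lifts to $Y$, hence to $X$, over a non-empty open subset of $Y_s$. By Proposition \ref{p-equal}, $u/y_1$ is therefore not a rational function on $Y_s$. So the universal homeomorphism $\nu$ has degree greater than one.
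\end{proof}

\begin{proof}[Proof of Theorems \ref{t-div} and \ref{t-flip}]
Take $j=1$ for Theorem \ref{t-div} and $j=2$ for Theorem \ref{t-flip}. By Lemma \ref{l-fano} and Proposition \ref{p-cone}, it is enough to find $N$ and a bundle $E_0$ on $G_2$ which satisfies (a) and (b) and has $\det E_0\cong H^{N-j-1}$.

For arbitrary $R$, take $N=p(2p+1)+j+1$ and $E_0=\cO\oplus A_2$. Here $\kappa=2p+1$, and the determinant is as required by \eqref{e-A}. The bundle $E_0$ is generated by $b+1$ sections, and $\dim Z_t=2(N-2)+b-\kappa>b$. So (a) holds. Let $\sigma$ be the unit section of $\cO$. Then $Z^\sigma=\Spec\Sym A_2$, and $L\cong H$ on it. The direct image of $L^p$ on $G_2$ contains $A_2\otimes H^p$ as a direct summand. So (b) holds with $m=p$, by \eqref{e-A} and Lemma \ref{l-bockstein}.

If $R$ has characteristic $p$, take instead $N=q+j+1$ and $E_0=A'$. Proposition \ref{p-equal} gives (a), and it gives (b) with $\sigma=y_1$ and $m=0$. In this case $\dim X_s=2(N-2)+2+j=2q+3j$.
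\end{proof}

\begin{proof}[Proof of Theorem \ref{t-ext}]
We may assume that $T$ is affine. Put $n=\dim X_s$ and $\Omega^a=\Omega^a_{\cX_s/k}$. Since $\cX$ is tame, $X_s$ is the coarse space of $\cX_s$, and direct image along $\cX_s\to X_s$ is exact on quasi-coherent sheaves. So coherent sheaves on $\cX_s$ have no cohomology in degrees greater than $p$.

For a line bundle $M$ on $\cX_s$, the Cartier isomorphism gives a spectral sequence
\[
E_2^{b,a}=H^b(\cX_s,\Omega^a\otimes M)\Longrightarrow\mathbf H^{a+b}(\cX_s,M\otimes F_*\Omega^\bullet),
\]
with differentials $d_r\colon E_r^{b,a}\to E_r^{b+r,a-r+1}$ for $r\geq2$. As $R/p^2=W_2(k)$, we may use \eqref{e-drinfeld}. It shows that $d_r=0$ unless $p$ divides $r-1$. In the remaining cases $r\geq p+1$, and the target of $d_r$ is zero. Hence the spectral sequence degenerates.

Say that $M$ is \emph{good} if $H^b(\Omega^a\otimes M)=0$ whenever $a+b>n$. The terms of the complex $M\otimes F_*\Omega^\bullet$ are $F_*(\Omega^a\otimes M^p)$. If $M^p$ is good, the abutment therefore vanishes in degrees greater than $n$, and by degeneration $M$ is good.

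A power of $\omega_{\cX_s}^{-1}$ descends to an ample line bundle on $X_s$. By Serre vanishing, $\omega_{\cX_s}^{-p^e}$ is good for $e\gg0$. So $\omega_{\cX_s}^{-1}$ is good, and taking $a=n$ gives $H^b(X_s,\cO)=0$ for $b>0$.

It follows by induction on $i$ that the sheaves $g_*\cO_{X\otimes R/p^i}$ define compatible flat deformations of $T$, to which $g$ extends. Finally, suppose that $g=\bar f_s$. Then $R^1f_{s*}\cO_{X_s}=0$, so multiplication by $p$ is surjective on $R^1f_*\cO_X$. By Nakayama's lemma this sheaf vanishes along $Y_s$. Hence $\cO_Y\to f_{s*}\cO_{X_s}$ is surjective, and $\nu$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-sharp}]
By Proposition \ref{p-orbifold}, we only need to show that the contraction of \S\ref{ss-orbifold} is obstructed. Put
\[
\Delta=y_{10}y_{21}-y_{11}y_{20}\quad(p\text{ odd}),\qquad\Delta=y_1y_2^2\quad(p=2).
\]
This function is translation invariant and has weight $c$. So $a_1\Delta$ has weight zero, and it is $\Gamma$-invariant modulo $p$. It therefore defines a function on $X_s$.

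Suppose that this function lifts to $X\otimes R/p^2$. The lift pulls back to an invariant function on $V^\circ\otimes R/p^2$. Since $V\setminus V^\circ$ has codimension at least two, it extends to a $\Gamma$-invariant polynomial $\Psi$ over $R/p^2$, congruent to $a_1\Delta$ modulo $p$.

For odd $p$, rescaling each $g_i$ and exchanging $g_1$ with $g_2$ commute with $\Gamma$. We may thus replace $\Psi$ by its component of multidegree $(1,1,0,0)$ in the $g_i$, and then by the antisymmetric part of that component. For $p=2$, rescaling $z$ commutes with $\Gamma$. So does rescaling each pair $(x_i,y_i)$, with weights $(3,1)$ for $i=1,2$ and $(1,1)$ for $i=3,4$. We may thus replace $\Psi$ by its component with the same multidegree as $\Delta$.

In both cases we now have $\Psi=h(a_1,\dots,a_p)\Delta$ for some polynomial $h$. It has weight $-c$, so $h=va_1$ with $v\equiv1\pmod p$. Translation by $\tau$ changes $\Psi$ by $vp\tau\Delta$, which is non-zero modulo $p^2$. This contradicts the invariance of $\Psi$.
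\end{proof}

\begin{remark}\label{r-WW}
Over an $\overline{\bF}_2$-algebra $R$, a recent example lowers the dimension in Theorem \ref{t-mfs} to five. Waldron and Witaszek \cite{WW} construct a smooth Fano fourfold $W$ with a non-zero class $e\in H^1(W,\cO_W)$ killed by Frobenius. It is universally homeomorphic to a complete intersection, so it has Picard number one. Let $E$ be the extension of $\cO$ by $\cO$ on $W\otimes R$ with class $\varpi e$. As in the proof of Proposition \ref{p-equal}, the bundle $\xi^2$ on $\bP(E)$ is generated by two sections. Moreover the coordinate on the second factor of $\bP(E)_s=W\times\bP^1$ does not lift modulo $\varpi^2$ over any non-empty open subset of $\bP^1$. So $\bP(E)$ is a Fano family of fivefolds with an obstructed Mori fiber space structure, for which $\nu$ has degree two.
\end{remark}

\end{document}
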